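\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Flat}{\operatorname{Flat}(\Sigma)}
\newcommand{\Neg}{\operatorname{Neg}(\Sigma)}
\newcommand{\Negp}{\operatorname{Neg}^+(\Sigma)}
\newcommand{\Curr}{\operatorname{Curr}(\Sigma)}
\newcommand{\MF}{\mathcal{MF}(\Sigma)}
\newcommand{\Mod}{\operatorname{Mod}^{\pm}(\Sigma)}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}

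\title[Royden's theorem for Thurston's metric]{Royden's Theorem for Thurston's Metric on the Spaces of Negatively Curved and Flat Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the volume rigidity theorem of Croke and Dairbekov, Thurston's length ratio defines an asymmetric metric on the infinite-dimensional space of unit-area negatively curved metrics on a closed surface. We prove that its isometry group is the extended mapping class group. We also show that every isometry of Shi's metric on the space of flat metrics comes from a mapping class, and that the two topologies of that metric agree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Sigma$ be a closed oriented surface of genus at least two. For a metric $g$ on $\Sigma$, let $\ell_g(\gamma)$ be the least length of a curve freely homotopic to $\gamma$. Thurston \cite{Thu} showed that
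\[
K(g_1,g_2)=\log\sup_\gamma\frac{\ell_{g_2}(\gamma)}{\ell_{g_1}(\gamma)},
\]
where $\gamma$ runs over the essential closed curves, is an asymmetric metric on Teichm\"uller space.

The same formula gives an asymmetric metric on two other spaces of unit-area metrics, both taken up to isotopy. The first is the space $\Neg$ of smooth metrics of negative curvature. Here the nondegeneracy of $K$ is the volume rigidity theorem of Croke--Dairbekov \cite{CD}, which strengthens the marked length spectrum rigidity of Otal \cite{Ota} and Croke \cite{Cro}. See \cite{GLP,CS} for recent extensions. The second is the space $\Flat$ of flat metrics defined by holomorphic quadratic differentials. Here nondegeneracy was proved by Shi \cite{Shi}, building on Duchin--Leininger--Rafi \cite{DLR}. It holds even for the smaller function $K^s$ in which $\gamma$ is required to be simple.

The extended mapping class group $\Mod$ acts on these spaces by \emph{isometries}, that is, by distance-preserving bijections. On Teichm\"uller space there are no other isometries. This is a theorem of Royden \cite{Roy} for the Teichm\"uller metric and of Walsh \cite{Wal} for Thurston's metric. Our main result is that the same holds on the whole space of negatively curved metrics.

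\begin{thm}\label{thm:main}
Every isometry of $(\Neg,K)$ is induced by a unique element of $\Mod$.
\end{thm}

We do not assume that the isometry is smooth or that it preserves the metrics of constant curvature. The usual route to such a theorem passes through simple closed curves, and that route is not enough here. The simple geodesics of a hyperbolic surface are nowhere dense \cite{BS}, so infinite-dimensional families in $\Neg$ have the same simple length spectrum. For flat metrics the route does work, and it gives a first step toward Theorem \ref{thm:main}.

\begin{thm}\label{thm:flat}
Every isometry of $(\Flat,K^s)$ or of $(\Flat,K)$ is induced by an element of $\Mod$.
\end{thm}

The proof also answers \cite[Question 5.8]{Shi}. Together with \cite[Theorem 1.3]{Shi}, the next result shows that the left and right topologies of $K^s$ both coincide with the topology of geodesic currents.

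\begin{prop}\label{prop:topology}
If $q,q_n\in\Flat$ and $K^s(q,q_n)\to0$, then $q_n\to q$.
\end{prop}

To get past simple curves we need a statement dual to marked length spectrum rigidity. Hyperbolic lengths do not distinguish closed curves \cite{Hor}. In variable curvature, lengths distinguish all geodesic currents, and they do so locally.

\begin{thm}\label{thm:dual}
Let $g$ be a negatively curved metric on $\Sigma$. If two geodesic currents have the same length for every metric conformal to $g$ in some $C^\infty$-neighborhood of $g$, then they are equal.
\end{thm}

Guillarmou--Knieper--Lefeuvre \cite{GKL} studied $K$ on negatively curved metrics normalized by entropy, and Sapir \cite{Sap} extended Thurston's metric to filling currents. Our proof uses the normalization by area and does not cover these variants. Nor does it address volume rigidity in higher dimensions.

\subsection{Main ideas and structure}

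Let $f$ be an isometry of $\Neg$. As in \cite{Wal}, we first let $f$ act on the limits of distance functions that correspond to measured foliations. Extremal length recovers intersection numbers from these limits, so we may assume that this action is trivial.

Next we show that $f$ is induced by a linear automorphism $T$ of the cone of geodesic currents. Near any metric, the length of any closed curve is a distance function, and Theorem \ref{thm:dual} allows us to glue these local descriptions. The map $T$ preserves intersection numbers with simple curves.

It remains to identify $T$. Intersection numbers with simple curves detect long spirals around a simple geodesic. From this we deduce that $T$ sends the geodesics connecting such spirals to geodesics of the same kind. Counting them shows that $f$ preserves entropy, so $f$ fixes the hyperbolic metrics by a theorem of Katok. Finally, a trace identity shows that a curve with two suitable long spirals is determined by its hyperbolic lengths, up to one involution.

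The paper is organized as follows.
\begin{itemize}
\item Section \ref{sec:prelim} collects the results that we quote.
\item Section \ref{sec:flat} treats measured foliations and proves Theorem \ref{thm:flat} and Proposition \ref{prop:topology}.
\item Section \ref{sec:linear} proves Theorem \ref{thm:dual} and constructs $T$.
\item Section \ref{sec:proof} proves Theorem \ref{thm:main}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Geodesic currents}

Write $\Gamma=\pi_1(\Sigma)$. A \emph{geodesic current} is a $\Gamma$-invariant Radon measure on the space of unoriented geodesics of $\widetilde\Sigma$. We use the following facts about the cone $\Curr$ of currents and its continuous intersection form $i$; see \cite{Bon,Ota,DLR}.
\begin{itemize}
\item Multiples of closed curves are dense in $\Curr$. The closure of the multiples of simple closed curves is the space of measured foliations $\MF=\{\nu\mid i(\nu,\nu)=0\}$.
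\item A current is determined by its intersection numbers with closed curves. A set of currents is precompact if its intersection numbers with a filling system of curves are bounded.
\item A negatively curved or flat metric $g$ has a Liouville current $L_g$, with $i(L_g,\gamma)=\ell_g(\gamma)$ and $i(L_g,L_g)=\frac\pi2\Area(g)$. The function $\ell_g=i(L_g,\cdot)$ is proper on $\Curr$ and positive away from $0$.
\end{itemize}
In particular, if $\ell_{g_n}(\gamma)\to i(\mu,\gamma)$ for all $\gamma$, then $L_{g_n}\to\mu$. The suprema defining $K$ and $K^s$ are maxima over nonzero currents and nonzero measured foliations, respectively.

If $g$ is negatively curved, the geodesics with a given endpoint form an $L_g$-null set. We also identify a current $\nu$ with a measure of total mass $\ell_g(\nu)$ on the unit tangent bundle $S\Sigma$ of $g$, invariant under the geodesic flow $\varphi_t$ and under $v\mapsto-v$.

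\subsection{Measured foliations}

Two measured foliations \emph{fill} if no nonzero measured foliation has zero intersection with both. Let $\EL_X$ denote extremal length on a Riemann surface $X$.

\begin{thm}[Gardiner--Masur \cite{GM}]\label{thm:GM}
Taking horizontal and vertical foliations is a homeomorphism from the space of nonzero marked quadratic differentials onto the space of filling pairs. For nonzero $\lambda,\mu\in\MF$ we have
\[
i(\lambda,\mu)^2\le\EL_X(\lambda)\EL_X(\mu).
\]
Equality holds if and only if $\lambda$ and $\mu$ are multiples of the horizontal and vertical foliations of a quadratic differential on $X$. For each $\lambda$ there is such a $\mu$.
\end{thm}

If $g$ is a unit-area metric in the conformal class $X$, then $\ell_g(\mu)^2\le\EL_X(\mu)$. If $g\in\Flat$ and equality holds for some $\mu\ne0$, then $g$ is a multiple of the metric of the differential on $X$ with vertical foliation $\mu$ \cite[Corollary 6.6]{Shi}.

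\begin{thm}[Ohshika--Papadopoulos \cite{OP}]\label{thm:OP}
A homeomorphism of $\MF$ that preserves intersection numbers is induced by an element of $\Mod$.
\end{thm}

\subsection{Negatively curved metrics}

Let $\Negp$ be the space of negatively curved metrics of any area, up to isotopy. We say that $g_n\to g$ if $\ell_{g_n}/\ell_g\to1$ uniformly. This space is connected, because Teichm\"uller space is connected and the functions $u$ for which $e^{2u}h$ is negatively curved form a convex set for each hyperbolic $h$. By \cite{Ota,Cro}, a point $g\in\Negp$ is determined by $\ell_g$. For a current $\nu$, we write $\ell(\nu)$ for the function $g\mapsto\ell_g(\nu)$ on $\Negp$.

Every flat metric is a limit of points of $\Neg$. Indeed, let $q(z)\,dz^2$ be a quadratic differential and $\rho|dz|^2$ the conformal hyperbolic metric. Then $\log(|q|^2+\epsilon\rho^2)$ is strictly subharmonic, so $(|q|^2+\epsilon\rho^2)^{1/2}|dz|^2$ is negatively curved. Its area and lengths tend to those of $q$ as $\epsilon\to0$.

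Let $d_g$ be the distance on $\widetilde\Sigma$, and let $\ent(g)$ be the exponential growth rate in $R$ of the number of $u\in\Gamma$ with $d_g(o,uo)\le R$.

\begin{thm}[Katok \cite{Kat}]\label{thm:katok}
For $g\in\Negp$ we have $\ent(g)^2\Area(g)\ge2\pi|\chi(\Sigma)|$, with equality if and only if $g$ has constant curvature.
\end{thm}

\section{Measured foliations and flat metrics}\label{sec:flat}

In this section $(\mc M,d)$ is any of $(\Neg,K)$, $(\Flat,K)$ and $(\Flat,K^s)$. Let $\mc C=\Curr$ in the first two cases and $\mc C=\MF$ in the third.

\subsection{Dual lengths}

For a unit-area metric $g$, flat or negatively curved, and for $\lambda\in\MF$, put
\[
D_g(\lambda)=\max_{0\ne\nu\in\mc C}\frac{i(\lambda,\nu)}{\ell_g(\nu)}.
\]
This is continuous in $(L_g,\lambda)$. If $\lambda$ is the horizontal or vertical foliation of $q\in\Flat$, then $i(\lambda,\cdot)\le\ell_q$, so $D_q(\lambda)\le1$.

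\begin{lemma}\label{l:D}
Let $X$ be the conformal class of $g$.
\begin{enumerate}
\item We have $\ell_g(\lambda)\le\sqrt{\EL_X(\lambda)}\le D_g(\lambda)$.
\item Suppose that $g\in\Flat$, $i(\lambda,\mu)=1$ and $D_g(\lambda),D_g(\mu)\le1$. Then $\lambda,\mu$ are the horizontal and vertical foliations of a quadratic differential whose metric is $g$.
\item The quantity $I(\lambda,\mu)=\inf_{g\in\mc M}D_g(\lambda)D_g(\mu)$ is at least $i(\lambda,\mu)$. The two are equal if $\lambda,\mu$ fill or if $i(\lambda,\mu)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first inequality was recalled above. For $\lambda\neq0$, choose $\mu$ giving equality in Theorem \ref{thm:GM}. Then
\[
\sqrt{\EL_X(\lambda)\EL_X(\mu)}=i(\lambda,\mu)\le D_g(\lambda)\ell_g(\mu)\le D_g(\lambda)\sqrt{\EL_X(\mu)}.
\]

(2) By (1) and Theorem \ref{thm:GM}, both extremal lengths equal $1$, and $\lambda,\mu$ are the foliations of a unit-area differential $q$ on $X$. Moreover $1=i(\lambda,\mu)\le\ell_g(\mu)\le1$. Thus $\ell_g(\mu)^2=\EL_X(\mu)$, and $g$ is the metric of $q$.

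(3) The inequality follows from (1) and Theorem \ref{thm:GM}. For upper bounds we may test with flat metrics, since they are limits of points of $\mc M$. If $\lambda,\mu$ fill, scale them so that $i(\lambda,\mu)=1$ and use the differential that they define. If $i(\lambda,\mu)=0$ and $\lambda+\mu\neq0$, then for each $t>0$ the foliation $t(\lambda+\mu)$ is horizontal for some unit-area $q$. This gives $I(\lambda,\mu)\le t^{-2}$.
\end{proof}

\subsection{The action on measured foliations}

\begin{prop}\label{p:boundary}
Let $f$ be an isometry of $\mc M$. After composing $f$ with an element of $\Mod$, the following hold.
\begin{enumerate}
\item $D_{f(g)}=D_g$ for all $g\in\mc M$.
\item For each nonzero $\lambda\in\MF$ there are $g_n\in\mc M$ and $t_n\to0$ such that both $t_nL_{g_n}$ and $t_nL_{f(g_n)}$ tend to $\lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
Given $\lambda\ne0$, choose a filling pair $(\lambda,\mu)$ with $i(\lambda,\mu)=1$. The flat metric $q_t$ with foliations $(\lambda/t,t\mu)$ satisfies
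\[
i(\lambda,\cdot)\le t\,\ell_{q_t}\le i(\lambda,\cdot)+t^2i(\mu,\cdot).
\]
So there are $g_n\in\mc M$ and $t_n\to0$ with $t_nL_{g_n}\to\lambda$, and then $t_ne^{d(g,g_n)}\to D_g(\lambda)$ for every $g$. Since $f$ is an isometry, $t_n\ell_{f(g_n)}$ is bounded on each simple closed curve. Along a subsequence, $t_nL_{f(g_n)}$ therefore tends to a current $S\lambda$. Its self-intersection is $\lim\frac\pi2t_n^2=0$. Hence $S\lambda\in\MF$, and
\begin{equation}\label{e:S}
D_{f(g)}(S\lambda)=D_g(\lambda)\qquad\text{for all }g\in\mc M.
\end{equation}

This equation determines $S\lambda$. Indeed, by Lemma \ref{l:D}(3), two solutions have equal intersection with each $\mu$ that fills with both. Such $\mu$ are dense, as they include all but at most two rays of minimal uniquely ergodic foliations. Put $S0=0$. By uniqueness and Lemma \ref{l:D}(1), $S$ is continuous, and $f^{-1}$ provides a continuous inverse.

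By \eqref{e:S}, the map $S$ preserves $I$. By Lemma \ref{l:D}(3), it preserves vanishing of intersection numbers, hence filling pairs, hence intersection numbers of filling pairs. These pairs are dense, so $S$ is a mapping class by Theorem \ref{thm:OP}. Composing with its inverse makes $S$ the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Normalize $f$ as in Proposition \ref{p:boundary}. If $\lambda,\mu$ are the horizontal and vertical foliations of $q$, then $D_{f(q)}(\lambda),D_{f(q)}(\mu)\le1$. Lemma \ref{l:D}(2) gives $f(q)=q$.
\end{proof}

\subsection{The two topologies}

\begin{proof}[Proof of Proposition \ref{prop:topology}]
Let $\lambda_n,\mu_n$ be the horizontal and vertical foliations of a differential representing $q_n$. With $\mc C=\MF$, both $D_q(\lambda_n)$ and $D_q(\mu_n)$ are at most $e^{K^s(q,q_n)}$. By Lemma \ref{l:D}(1), the sequence $(\lambda_n,\mu_n)$ is precompact. By Lemma \ref{l:D}(2), each of its limit points is the pair of foliations of a differential representing $q$. Theorem \ref{thm:GM} now shows that $q_n\to q$.
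\end{proof}

\section{Linearization of an isometry}\label{sec:linear}

From now on $f$ is an isometry of $\Neg$. We extend it to $\Negp$ so that it commutes with scaling. The extension is a homeomorphism that preserves $K$ and area. It also preserves the relation $\ell_{g'}\le\ell_g$, which is equivalent to $K(g,g')\le0$. The aim of this section is the following.

\begin{prop}\label{p:linear}
There is a linear bijection $T$ of $\Curr$ such that $\ell_{f(g)}(T\nu)=\ell_g(\nu)$ for all $g\in\Negp$ and $\nu\in\Curr$.
\end{prop}

\subsection{Lengths determine a current}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
For $v\in S\Sigma$, let $x_v(s)$ be the geodesic with initial vector $v$ and let $n_v(s)$ be its left unit normal. Let $\kappa<0$ be the curvature, and let $G_v$ be the decaying solution of $-G''-\kappa(x_v)G=\delta_0$ on $\R$. It is positive and continuous in $(v,s)$, and it decays exponentially in $|s|$, uniformly in $v$. For a current $\nu$, put
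\[
B_\nu(\phi,\psi)=\int_{S\Sigma}\int_\R G_v(s)\,d\phi(n_v(0))\,d\psi(n_v(s))\,ds\,d\nu(v).
\]
This form is symmetric because $\nu$ is invariant. For smooth $\phi$ we have
\begin{equation}\label{e:second}
\ell_{(1+t\phi)^2g}(\nu)=\ell_g(\nu)+t\int\phi\,d\nu-\frac{t^2}2B_\nu(\phi,\phi)+O(t^3)\,\ell_g(\nu).
\end{equation}
To see this for a closed geodesic, displace it by a normal field $\xi n$. The second-order part of the new length is $\frac12\int(\xi'^2-\kappa\xi^2)+t\int\xi\,d\phi(n)$, and its minimum over $\xi$ is the quadratic term in \eqref{e:second}. The Jacobi operator has a uniformly bounded inverse on bounded functions, so the implicit function theorem makes the error uniform over closed geodesics. The formula extends to currents by density.

Let $\sigma$ be the difference of the two given currents, viewed as a signed measure on $S\Sigma$. By \eqref{e:second}, $B_\sigma=0$. Sums of products $\phi(x)\psi(x')$ are $C^2$-dense among smooth functions on $\Sigma\times\Sigma$. Hence, for every smooth $\Phi$,
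\[
\int_{S\Sigma}\int_\R G_v(s)\,\partial_{n_v(0)}\partial_{n_v(s)}\Phi\bigl(x_v(0),x_v(s)\bigr)\,ds\,d\sigma(v)=0.
\]
In an isothermal chart take $\Phi(x,x')=\delta\,\chi(x)\Psi((x'-x)/\delta)$, where $\chi$ and $\Psi$ are smooth with compact support. The mixed derivative is
\[
-\delta^{-1}\chi(x)\,\nabla^2\Psi\bigl(n_v(0),n_v(s)\bigr)+O(1),
\]
and it vanishes unless $|x'-x|=O(\delta)$. In a unit of time, a geodesic spends time $O(\delta)$ in a ball of radius $O(\delta)$. So dominated convergence applies as $\delta\to0$, and only the times $s$ with $x_v(s)=x_v(0)$ contribute to the limit.

A geodesic crosses itself transversely at only countably many times. Since $|\sigma|$ is invariant, for $|\sigma|$-almost every $v$ the contributing times are exactly those with $\varphi_sv=v$. Put $w(v)=\sum_{\varphi_sv=v}G_v(s)$, a bounded positive even function, and let $\vartheta$ be the argument of $v$ in the chart. Absorbing the conformal factor into $\chi$, we obtain
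\[
\int\chi(x)\,w(v)\left(\int_\R\Delta\Psi(se^{i\vartheta})\,ds\right)d\sigma(v)=0.
\]
Here we used that the second derivative along the line integrates to zero.

Take $\Psi(re^{i\vartheta})=\beta(r)e^{2ik\vartheta}$, where $k\in\Z$ and $\beta\ge0$ is a nonzero bump function on $(0,\infty)$. The inner integral equals
\[
2(1-4k^2)\,e^{2ik\vartheta}\int_0^\infty\beta(r)\,r^{-2}\,dr.
\]
Thus $w\sigma$ annihilates $\chi(x)e^{2ik\vartheta}$ for all $\chi$ and $k$. It is invariant under $v\mapsto-v$, so it vanishes.
\end{proof}

\subsection{Stability of a closed geodesic}

The next lemma is an analogue of the stability of periodic maximizing measures in ergodic optimization \cite{YH}. We need it in the topology of $K$, which gives no control on derivatives of the metric.

\begin{lemma}\label{l:stable}
Let $g\in\Negp$ and let $\gamma$ be a primitive closed curve. There are $g_\pm\in\Negp$ with $\ell_{g_\pm}(\gamma)=\ell_g(\gamma)$ such that
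\[
\ell_{g_-}\le\ell_y\le\ell_{g_+}
\]
for every $y\in\Negp$ that is close enough to $g$ and satisfies $\ell_y(\gamma)=\ell_g(\gamma)$.
\end{lemma}

\begin{proof}
Let $\psi\ge0$ be a smooth function vanishing exactly on the $g$-geodesic $\gamma$, so small in $C^2$ that $g_\pm=e^{\pm2\psi}g$ are negatively curved. Then $\gamma$ is a geodesic of the same length for $g_\pm$. For any closed curve $\delta$,
\[
\ell_g(\delta)-\ell_{g_-}(\delta)\ge\int_{\delta_g}(1-e^{-\psi}),\qquad
\ell_{g_+}(\delta)-\ell_g(\delta)\ge\int_{\delta_{g_+}}(1-e^{-\psi}),
\]
where the integrals are taken along the geodesics of the indicated metrics. Let $y_n\to g$ with $\ell_{y_n}(\gamma)=\ell_g(\gamma)$. It suffices to show, for each $g_*\in\{g,g_+\}$, that
\begin{equation}\label{e:stable}
|\ell_{y_n}(\delta)-\ell_g(\delta)|\le o(1)\int_{\delta_{g_*}}\psi\qquad\text{uniformly in }\delta.
\end{equation}

We use the geodesic flow of $g_*$. For $v\in S\widetilde\Sigma$, let $v^\pm$ be the endpoints of its geodesic and $v^\perp$ the endpoint of the perpendicular ray on its left. Let $B(v,t)$ be the set of geodesics that cross the geodesic of $v$ and have an endpoint in the arc on its left between $v^\perp$ and $(\varphi_tv)^\perp$. The function
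\[
\tau_n(v,t)=(L_{y_n}-L_g)\bigl(B(v,t)\bigr)
\]
is additive along orbits, and over one period of $\delta$ it equals $\ell_{y_n}(\delta)-\ell_g(\delta)$. Since $L_{y_n}\to L_g$ and the boundaries of these sets are $L_g$-null, $\tau_n\to0$ uniformly for bounded $t$. For $v$ tangent to $\gamma$ the convergence is uniform in all $t$, because the period is zero.

Let $N_r$ be the $r$-neighborhood in $S\Sigma$ of the two orbits over $\gamma$. Fix $r_0$ so small that an orbit segment in $N_{r_0}$ follows a single lift of $\gamma$. Consider a segment from $v$ to $\varphi_tv$ in $N_r$, with $r<r_0$, following an oriented lift with endpoints $\gamma^\pm$. Choose a segment $(v_0,t_0)$ on that lift with the same two perpendicular endpoints. The sets $B(v,t)$ and $B(v_0,t_0)$ differ only by geodesics with an endpoint between $v^+$ and $\gamma^+$, or between $v^-$ and $\gamma^-$.

For the first kind, translate by a power of $\gamma$ so that $\varphi_tv$ lies in a fixed compact set. These geodesics then join a fixed closed arc missing $\gamma^+$ to an arc that shrinks to $\gamma^+$ as $r\to0$. They lie in a compact set, depending only on $r$, whose $L_g$-measure tends to zero with $r$. The second kind is symmetric. So for each $\epsilon>0$ there is $r$ such that, for large $n$, we have $|\tau_n|\le\epsilon$ on every orbit segment in $N_r$.

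Now let $\delta$ not be a power of $\gamma$, and let $E$ be the time it spends outside $N_{r_0/2}$. The orbit leaves $N_{r_0}$, so $E$ is bounded below. It makes at most $CE$ visits to $N_{r_0}$ that reach $N_{r_0/2}$, with $C$ independent of $r$. By hyperbolicity, each such visit lies in $N_r$ apart from a bounded time at each end. We can therefore cut $\delta$ into at most $CE$ segments in $N_r$ and at most $C_rE$ segments of length at most one. This gives
\[
|\ell_{y_n}(\delta)-\ell_g(\delta)|\le(C\epsilon+C_r\,o(1))\,E.
\]
Finally, the integral of $\psi$ along a unit segment starting outside $N_{r_0/2}$ is bounded below, by compactness. Hence $E\le C'\int_{\delta_{g_*}}\psi$, and \eqref{e:stable} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:linear}]
Take $g,\gamma,g_\pm$ as in Lemma \ref{l:stable}. Since $K(f(g_+),f(g_-))=K(g_+,g_-)=0$, there is a current $\nu$ with
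\[
\ell_{f(g_-)}(\nu)=\ell_{f(g_+)}(\nu)=\ell_g(\gamma).
\]
For $y$ as in the lemma we have $\ell_{f(g_-)}\le\ell_{f(y)}\le\ell_{f(g_+)}$, and so $\ell_{f(y)}(\nu)=\ell_y(\gamma)$. By scaling, this identity holds for all $y$ in a neighborhood of $g$.

The map $f$ is open, and a neighborhood in $\Negp$ contains a $C^\infty$-neighborhood. By Theorem \ref{thm:dual}, the current $\nu$ is thus unique and locally constant in $g$. As $\Negp$ is connected, it does not depend on $g$. Call it $T\gamma$.

If $c_n\gamma_n\to\nu$, the currents $c_nT\gamma_n$ have bounded length. Any limit point $T\nu$ satisfies the required identity. Theorem \ref{thm:dual} shows that $T\nu$ is unique, that $T$ is linear, and that the map obtained from $f^{-1}$ is its inverse.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Normalize $f$ as in Proposition \ref{p:boundary}. Passing to the limit in $t_n\ell_{f(g_n)}(T\nu)=t_n\ell_{g_n}(\nu)$ gives
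\begin{equation}\label{e:simple}
i(\lambda,T\nu)=i(\lambda,\nu)\qquad\text{for all }\lambda\in\MF,\ \nu\in\Curr.
\end{equation}
Let $c$ be a nonseparating simple closed geodesic. No geodesic in the support of $Tc$ crosses $c$ or a simple closed geodesic disjoint from $c$. So $Tc$ is a multiple of $c$, and $Tc=c$ by \eqref{e:simple}. Thus
\begin{equation}\label{e:fix}
\ell(c)\circ f=\ell(c).
\end{equation}
These properties also hold for $f^{-1}$ and $T^{-1}$.

Fix a hyperelliptic hyperbolic metric $h$ and two simple closed geodesics that meet exactly once and are reversed by the hyperelliptic involution $\iota$. Represent them by standard generators $a,b\in\Gamma$ whose axes cross at a point $o\in\mathbb H^2$. The half-turn about $o$ normalizes $\Gamma$, induces $\iota$, and inverts $a$ and $b$. Axes, angles and projections refer to $h$ unless another metric is named.

\subsection{Twisting}

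Let $c\in\{a,b\}$. Suppose that a geodesic crosses the axis $A$ of $c$, at the angle $\vartheta\in(0,\pi)$ measured clockwise from $A$. Its \emph{twist} at this crossing is
\[
\frac2{\ell_h(c)}\log\cot\frac\vartheta2.
\]
The absolute value of the twist is the length of the projection of the geodesic to $A$, in periods of $c$. A geodesic of positive twist passes from left to right as it advances along $A$, for either orientation of $A$. Let $n_\nu(s)$ be the $\nu$-mass, modulo $\langle c\rangle$, of the geodesics crossing $A$ with twist at least $s$.

\begin{lemma}\label{l:twist}
There is $C>0$ with the following property. If $\nu$ and $\nu'$ have the same intersection numbers with all simple closed curves, then $n_{\nu'}(s+C)\le n_\nu(s)$ for all $s\ge C$. The same holds with the sign of the twist reversed.
\end{lemma}

\begin{proof}
Let $\beta_k$ be the image of a simple curve meeting $c$ once under the $k$-th power of the Dehn twist about $c$. We choose the direction so that $\beta_k$ has twist $k+O(1)$. It suffices to find $C$ such that, for large $k$ and all $\nu$,
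\begin{equation}\label{e:twist}
2n_\nu(k+C)\le i(\nu,c)+i(\nu,\beta_k)-i(\nu,\beta_{k+1})\le2n_\nu(k-C).
\end{equation}
Currents without atoms are dense, and \eqref{e:twist} passes to limits if $C$ is increased by one. So we may assume that $\nu$ has no atoms. Almost no geodesic then passes through a given point.

We use surgery curves as in \cite{DLR,Shi}. One smoothing of $\beta_k\cup c$ represents $\beta_{k+1}$, and its total number of crossings with $\nu$ is $i(\nu,\beta_k)+i(\nu,c)$. In each period, its lift follows a lift $B$ of $\beta_k$ to a point $p\in A$, runs along $[p,cp]$, and leaves along $cB$. A geodesic that crosses $[p,cp]$ with twist at least $k+C$ makes an angle with $A$ that is a small fraction of the angle made by $B$. It therefore also crosses the incoming part of $B$ and the outgoing part of $cB$, within a bounded distance of $p$. At most one of its crossings with the whole lift is essential. Hence
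\[
i(\nu,\beta_{k+1})\le i(\nu,\beta_k)+i(\nu,c)-2n_\nu(k+C).
\]

The opposite smoothing of $\beta_{k+1}\cup c$ represents $\beta_k$. Its lift follows a lift $B$ of $\beta_{k+1}$ to $p\in A$, runs back to $c^{-1}p$, and leaves along $c^{-1}B$. The segment $[c^{-1}p,p]$ now has a thin wedge on each side. A geodesic that crosses this segment with twist less than $k-C$ leaves these wedges through $B$ and $c^{-1}B$, again within a bounded distance. Hence
\[
i(\nu,\beta_k)\le i(\nu,\beta_{k+1})+i(\nu,c)-2\bigl(i(\nu,c)-n_\nu(k-C)\bigr).
\]
These two inequalities are \eqref{e:twist}.
\end{proof}

\subsection{Cycles of spirals}

Let $\mc A$ be $\{a\}$ or $\{a,b\}$. A \emph{letter} is an element of $\mc A$ or its inverse. A letter $c$ has an oriented axis $A_c$ from $c^-$ to $c^+$. Choose a sign for each element of $\mc A$, and give its inverse the same sign. If the sign of $c$ is positive, the left side of $A_c$ is its \emph{entry side} and the right side is its \emph{exit side}. If the sign is negative, the two are exchanged.

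\begin{defn}
An \emph{edge} from the letter $c$ to the letter $c'$ is a triple $e=(c,u,c')$, with $u\in\Gamma$, such that
\begin{itemize}
\item $u\,c'^+$ lies on the exit side of $A_c$ and projects into $[o,co)$;
\item $u^{-1}c^-$ lies on the entry side of $A_{c'}$ and projects into $[o,c'o)$.
\end{itemize}
Its \emph{line} is the image in $\Sigma$ of the oriented geodesic from $c^-$ to $u\,c'^+$. A \emph{cycle} is a cyclic word $\eta=(c_1,u_1,\dots,c_s,u_s)$ in which the $c_k$ are distinct letters and each $(c_k,u_k,c_{k+1})$ is an edge. For $c\in\mc A$, let $j_c(\eta)\in\{0,1,2\}$ count the letters equal to $c^{\pm1}$. Put
\[
\eta_m=c_1^mu_1\cdots c_s^mu_s.
\]
\end{defn}

The conditions on projections select one element of the double coset $\langle c\rangle u\langle c'\rangle$. An edge is thus determined by its line.

\begin{lemma}\label{l:edges}
For any letters $c,c'$ there is a finite set $F\subset\Gamma$ such that, for all but finitely many $w\in\Gamma$, the triple $(c,s_1ws_2,c')$ is an edge for some $s_1,s_2\in F$.
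\end{lemma}

\begin{proof}
There are open arcs $I,J\subset\partial\mathbb H^2$ such that $(c,u,c')$ is an edge whenever $u\,c'^+\in I$ and $u^{-1}c^-\in J$. Suppose that $w_n^{\pm1}o\to\xi^\pm\in\partial\mathbb H^2$. Orbits in the circle are dense, so we can choose $s_1\xi^+\in I\setminus\{c^-\}$ and $s_2^{-1}\xi^-\in J\setminus\{c'^+\}$. Then $s_1w_ns_2$ satisfies both conditions for large $n$. The lemma follows by compactness.
\end{proof}

For each $g\in\Negp$, fix points $o_c=o_{c^{-1}}$ on the $g$-axes of the letters. Define
\[
H_e(g)=\lim_{m,n\to\infty}\Bigl(d_g\bigl(c^{-m}o_c,\,u\,c'^{\,n}o_{c'}\bigr)-m\,\ell_g(c)-n\,\ell_g(c')\Bigr),
\]
and let $H_\eta$ be the sum of $H_e$ over the edges of $\eta$.

Distinct lifts of $a$ and $b$ have uniformly bounded projections to one another. Hence there is $m_0$ such that, for any consecutive edges $e_k=(c_k,u_k,c_{k+1})$ and exponents $m_k\ge m\ge m_0$, the path spelled by $c_1^{m_1}u_1c_2^{m_2}u_2\cdots$ is a uniform quasigeodesic. By the Morse lemma, the $g$-geodesic with the same endpoints follows the $k$-th axis for $m_k+O(1)$ periods. In the middle of this passage it is exponentially close to that axis. Cutting at these midpoints gives
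\begin{align}
d_g\bigl(o,c_1^{m_1}u_1\cdots c_N^{m_N}u_N\,o\bigr)&=\sum_{k=1}^N\bigl(m_k\ell_g(c_k)+H_{e_k}(g)\bigr)+O(Ne^{-\epsilon m})+O(1),\label{e:add}\\
H_e(g)&=d_g(o,uo)+O(1),\label{e:H}\\
\ell_g(\eta_m)&=m\sum_{c\in\mc A}j_c(\eta)\ell_g(c)+H_\eta(g)+O(e^{-\epsilon m}).\label{e:cycle}
\end{align}
The constants depend on $g$, but not on the edges.

\begin{lemma}\label{l:cut}
Let $\eta$ be a cycle, and let $\nu_m$ be currents having the same intersection numbers with simple closed curves as $\eta_m$. Suppose that $\ell(\nu_m)-m\sum_cj_c(\eta)\ell(c)$ converges pointwise on $\Negp$ to a function $\Phi$. Then
\[
\Phi=\sum_\theta p_\theta H_\theta+\ell(\sigma)+\sum_{c\in\mc A}k_c\,\ell(c).
\]
Here $\theta$ runs over the cycles, $\sigma$ is a current, the weights $p_\theta\ge0$ satisfy $\sum_\theta p_\theta j_c(\theta)=j_c(\eta)$, and the real numbers $k_c$ are bounded independently of $\eta$.
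\end{lemma}

\begin{proof}
For large $m$, the geodesic $\eta_m$ has exactly $j_c(\eta)$ crossings with $c$ of twist $\pm m+O(1)$. The sign is that of $c$, and the $O(1)$ is independent of $\eta$. Its other twists stay bounded as $m\to\infty$. Apply Lemma \ref{l:twist} in both directions. We find $C$, independent of $\eta$, such that the crossings of $\nu_m$ with $c$ whose twist is within $C$ of $\pm m$ have mass exactly $j_c(\eta)$. Call these crossings \emph{marked}.

Let $\sigma_m$ be the restriction of $\nu_m$ to the geodesics without marked crossings. By Poincar\'e recurrence, almost every other geodesic has a bi-infinite sequence of them. Orient the corresponding axes in the direction of travel. The forward endpoint of the geodesic and the forward endpoint of the next axis lie on the same side of the current axis, and their projections to it are a bounded distance apart. The same holds backward. So the geodesic is spelled by a word $\cdots c_k^{m_k}u_kc_{k+1}^{m_{k+1}}\cdots$, in which the $(c_k,u_k,c_{k+1})$ are edges and $m_k=m+O(1)$.

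Give each edge its frequency with respect to the invariant measure $\nu_m$. At each letter, the total incoming and outgoing frequencies agree. There are finitely many letters, so these frequencies form a nonnegative combination $\sum_\theta p^m_\theta\,\theta$ of cycles, with $\sum_\theta p_\theta^mj_c(\theta)=j_c(\eta)$. The length $\ell_g(\nu_m)$ is the $\nu_m$-integral of the asymptotic $d_g$-speed of an $h$-geodesic. By the ergodic theorem and \eqref{e:add},
\begin{equation}\label{e:cut}
\ell_g(\nu_m)-m\sum_cj_c(\eta)\ell_g(c)=\sum_\theta p_\theta^mH_\theta(g)+\ell_g(\sigma_m)+\sum_ck_c^m\ell_g(c)+o(1).
\end{equation}
The numbers $k_c^m$ do not depend on $g$ and are bounded independently of $\eta$.

By \eqref{e:cycle}, the difference $H_\theta(g)-\ell_g(\theta_{m_0})$ is bounded in $\theta$. So the currents $\sigma_m+\sum_\theta p_\theta^m\theta_{m_0}$ have bounded length. By \eqref{e:H}, only finitely many cycles have $H_\theta(h)$ below a given bound. Along a subsequence, therefore, $p^m\to p$ in $\ell^1$, the numbers $k_c^m$ converge, and these currents converge. Their limit dominates every finite partial sum of $\sum_\theta p_\theta\theta_{m_0}$, so it equals $\sigma+\sum_\theta p_\theta\theta_{m_0}$ for some current $\sigma$. Passing to the limit in \eqref{e:cut} proves the lemma.
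\end{proof}

For functions on $\Negp$, write $\Phi\equiv\Phi'$ if $\Phi-\Phi'$ is a real linear combination of the $\ell(c)$ with $c\in\mc A$. We call a cycle \emph{basic} if either
\[
\mc A=\{a\}\ \text{ and }\ \eta=(a,u,a^{-1},v),\qquad\text{or}\qquad\mc A=\{a,b\}\ \text{ and }\ \eta=(a,u,b,v).
\]

\begin{prop}\label{p:cycles}
Let $\eta$ be a basic cycle and let $g\in\Negp$. There are a cycle $\theta$ and a number $r>0$ such that
\[
H_\theta\circ f\equiv rH_\eta,\qquad j_c(\theta)=r\,j_c(\eta)\ \ (c\in\mc A),\qquad H_\theta(f(g))\le r\bigl(H_\eta(g)+C_g\bigr),
\]
where $C_g$ is independent of $\eta$. Moreover, at most four cycles $\zeta$ satisfy $H_\zeta\equiv r'H_\eta$ for some $r'$.
\end{prop}

\begin{proof}
Let $Z\subset\Sigma$ be the union of the closed geodesics in $\mc A$ and the two lines of $\eta$. It is closed. Choose a smooth $\psi\ge0$ vanishing exactly on $Z$, so small that $h'=e^{-2\psi}h$ is negatively curved. For a function $\Phi$ on $\Negp$, put $E(\Phi)=\Phi(h)-\Phi(h')$. The geodesics forming $Z$ are also $h'$-geodesics, with the same arc length. Hence $E(\ell(c))=0$ for $c\in\mc A$, and $E(H_\eta)=0$. For any current $\sigma$ and any cycle $\zeta$,
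\[
E(\ell(\sigma))\ge\int(1-e^{-\psi})\,d\sigma,\qquad E(H_\zeta)=\lim_mE(\ell(\zeta_m))\ge\int_{\text{lines of }\zeta}(1-e^{-\psi}).
\]

Any geodesic other than those forming $Z$ meets $Z$ at only countably many times. The lines of $\eta$ are not recurrent. So $E(\ell(\sigma))=0$ forces $\sigma$ to be a combination of the curves in $\mc A$. Likewise, $E(H_\zeta)=0$ forces each line of $\zeta$ to be a line of $\eta$, possibly reversed. Reversal turns an edge from $c$ to $c'$ into an edge from $c'^{-1}$ to $c^{-1}$, and it preserves $H_e$ up to $\equiv$. Since $\eta$ is basic, $\zeta$ must use each of the two lines exactly once. There are at most four such $\zeta$, and they satisfy $H_\zeta\equiv H_\eta$ and $j_c(\zeta)=j_c(\eta)$. This proves the last assertion.

By \eqref{e:simple}, \eqref{e:fix} and \eqref{e:cycle}, Lemma \ref{l:cut} applies to $\nu_m=T\eta_m$ with $\Phi=H_\eta\circ f^{-1}$. Composing with $f$ gives
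\begin{equation}\label{e:push}
H_\eta=\sum_\theta p_\theta\,H_\theta\circ f+\ell(T^{-1}\sigma)+\sum_ck_c\,\ell(c).
\end{equation}
We have $E(H_\theta\circ f)=\lim_mE(\ell(T^{-1}\theta_m))\ge0$. Since $E(H_\eta)=0$, it follows that $E(H_\theta\circ f)=0$ whenever $p_\theta>0$.

For such a $\theta$, apply Lemma \ref{l:cut} again, now to the currents $T^{-1}\theta_m$:
\[
H_\theta\circ f\equiv\sum_\zeta p'_\zeta H_\zeta+\ell(\sigma').
\]
The functional $E$ must vanish on every term on the right. So $H_\theta\circ f\equiv r_\theta H_\eta$ and $j_c(\theta)=r_\theta j_c(\eta)$, where $r_\theta=\sum_\zeta p'_\zeta$. In particular $r_\theta>0$ and $\sum_\theta p_\theta r_\theta=1$. Evaluating \eqref{e:push} at $g$ gives $\sum_\theta p_\theta H_\theta(f(g))\le H_\eta(g)+C_g$. At least one $\theta$ with $p_\theta>0$ therefore satisfies the stated inequality.
\end{proof}

\subsection{Hyperbolic metrics are fixed}

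\begin{prop}\label{p:hyp}
The map $f$ preserves entropy and fixes every hyperbolic metric.
\end{prop}

\begin{proof}
Take $\mc A=\{a\}$. By Lemma \ref{l:edges} and \eqref{e:H}, there are at least $e^{(\ent(g)-o(1))R}$ basic cycles $\eta$ with $H_\eta(g)\le R$. Proposition \ref{p:cycles} assigns a cycle $\theta$ to each of them, and the assignment is at most four-to-one. Since $j_a(\eta)=2\ge j_a(\theta)$, we have $r\le1$, so $H_\theta(f(g))\le R+C_g$ for large $R$. A cycle has at most two edges. By \eqref{e:H}, there are at most $e^{(\ent(f(g))+o(1))R}$ cycles satisfying this bound. Thus $\ent(f(g))\ge\ent(g)$, and $f^{-1}$ gives the reverse inequality.

As $f$ also preserves area, Theorem \ref{thm:katok} shows that it sends hyperbolic metrics to hyperbolic metrics. A hyperbolic metric is determined by the lengths of the nonseparating simple closed curves, so \eqref{e:fix} finishes the proof.
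\end{proof}

\subsection{A trace identity}

Now take $\mc A=\{a,b\}$. The axes of $a$ and $b$ are distinct, so we can choose the two signs in such a way that $(b,v_0,a)$ is an edge for some $v_0\in\langle b\rangle\langle a\rangle$.

\begin{lemma}\label{l:trace}
For every cycle $\eta=(a,u_0,b,v_0)$, either $H_\eta(f(g))=H_\eta(g)$ for all $g$, or $H_\eta(\iota^*f(g))=H_\eta(g)$ for all $g$.
\end{lemma}

\begin{proof}
There is $u\in\langle a\rangle u_0\langle b\rangle$ such that $\eta_m$ is conjugate to $a^mub^m$ for all $m$. Proposition \ref{p:cycles} provides a cycle $\theta$, an integer $r=j_a(\theta)=j_b(\theta)\in\{1,2\}$, and real numbers $k,l$ with
\begin{equation}\label{e:kl}
H_\theta\circ f=rH_\eta+k\,\ell(a)+l\,\ell(b).
\end{equation}
By Proposition \ref{p:hyp}, we may omit $f$ from this equation on hyperbolic metrics.

\emph{Step 1: analytic continuation.}
Let $\mc X$ be the variety of triples $(\rho,z_a,z_b)$, where $\rho\in\Hom(\Gamma,\SL_2\C)$ and $z_a,z_b\ne\pm1$ are eigenvalues of $\rho(a),\rho(b)$. It is a fourfold unramified cover of a Zariski open subset of $\Hom(\Gamma,\SL_2\C)$. The latter variety is irreducible \cite{RBC} and is smooth at irreducible representations.

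Any pair $(A,B)$ in $\SL_2\C$ defines a representation: send the standard generators to $A,B,B,A,1,\dots,1$. The quadruples $(A,B,z_a,z_b)$ with $(A,B)$ irreducible form a connected subset of the smooth part of $\mc X$, and this subset contains whole fibers of the cover. So $\mc X$ is irreducible. The subset also contains loops along which either one of $z_a,z_b$ winds once around $0$ while the other is constant.

For $c\in\{a,b\}$, let $P_c$ be the spectral projection of $\rho(c)$ for the eigenvalue $z_c$, and put $P_{c^{-1}}=1-P_c$. Suppressing $\rho$, associate to a cycle $\zeta=(c_1,u_1,\dots,c_s,u_s)$ the regular function
\[
t_\zeta=\tr(P_{c_1}u_1\cdots P_{c_s}u_s)
\]
on $\mc X$. If $\rho$ is a lift of the holonomy of a hyperbolic metric and $|z_a|,|z_b|>1$, then $\ell(c)=2\log|z_c|$, and $H_\zeta=2\log|t_\zeta|$ by \eqref{e:cycle}. These points form a totally real submanifold of maximal dimension in the smooth part of $\mc X$. So \eqref{e:kl} yields the identity of rational forms
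\[
d\log(t_\theta/t_\eta^{\,r})=k\,d\log z_a+l\,d\log z_b.
\]
Integrate along the loops above, perturbed to avoid the zeros of $t_\theta t_\eta$. This shows that $k,l\in\Z$, and hence $t_\theta=\pm z_a^kz_b^l\,t_\eta^{\,r}$ on all of $\mc X$.

\emph{Step 2: the form of $\theta$.}
At a diagonal representation with $P_a=P_b$ we have $t_\eta\ne0$, and so $t_\theta\neq0$. The letters of $\theta$ must then lie all in $\{a,b\}$ or all in $\{a^{-1},b^{-1}\}$. In particular $r=1$. Invert $\theta_m$ if necessary, and lower its exponents by $k$ and $l$. We obtain $u',v'\in\Gamma$ such that
\begin{equation}\label{e:limit}
\ell_{f(g)}(a^mu'b^mv')-\ell_g(a^mub^m)\longrightarrow0\qquad\text{for all }g\in\Negp,
\end{equation}
and $\tr(P_au'P_bv')=\pm\tr(P_auP_b)$ on $\mc X$. Diagonal representations near the trivial one show that the sign is positive. Applying the deck transformations of $\mc X$ gives
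\begin{equation}\label{e:four}
\tr(Pu'Qv')=\tr(PuQ)\qquad\text{for }P\in\{P_a,1-P_a\},\quad Q\in\{P_b,1-P_b\}.
\end{equation}
Consequently $\tr(a^mu'b^nv')=\tr(a^mub^n)$ for all $m,n\in\Z$.

\emph{Step 3: solving the identity.}
Let $\rho$ be a lift of the holonomy of $h$, and let $M,N\in\SL_2\R$ be such that $M^{-1}aM$ and $N^{-1}bN$ are diagonal. Put
\[
U=M^{-1}uN,\qquad V=N^{-1}M,\qquad U'=M^{-1}u'N,\qquad V'=N^{-1}v'M.
\]
Then \eqref{e:four} says that $U_{ij}V_{ji}=U'_{ij}V'_{ji}$ for all $i,j$. Let $x,y,x',y'$ be the products of the diagonal entries of $U,V,U',V'$. As the determinants are $1$, we get
\[
xy=x'y',\qquad(x-1)(y-1)=(x'-1)(y'-1).
\]
Therefore $\{x,y\}=\{x',y'\}$.

An element of $\SL_2\R$ moves the imaginary axis to a geodesic crossing it exactly when the product of its diagonal entries lies in $(0,1)$. The axes $A_a$ and $A_b$ cross, so $y\in(0,1)$. Thus $v'A_a$ crosses $A_b$, or $u'A_b$ crosses $A_a$. Since $a$ and $b$ meet only once in $\Sigma$, this means that $v'\in\langle b\rangle\langle a\rangle$ or $u'\in\langle a\rangle\langle b\rangle$. We may move these powers into the other element without changing the conjugacy class of $a^mu'b^nv'$. So we may assume that $v'=1$ or $u'=1$.

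The matrices $b^na^m$ span all $2\times2$ matrices. If $v'=1$, the trace identity therefore gives $u'=u$, and \eqref{e:limit} is the first alternative. If $u'=1$, let $J\in\SL_2\R$ represent the half-turn about $o$. Then
\[
\tr(ub^na^m)=\tr(a^mb^nv')=\tr\bigl(J(a^mb^nv')^{-1}J^{-1}\bigr)=\tr(Jv'^{-1}J^{-1}b^na^m).
\]
Hence $v'=\iota(u)^{-1}$ and $a^mb^mv'=\iota(ub^ma^m)^{-1}$. Now \eqref{e:limit} is the second alternative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $w\in\Gamma$ be nontrivial. By Lemma \ref{l:edges}, there are $s_1,s_2\in\Gamma$ such that $\eta^{(n)}=(a,s_1w^ns_2,b,v_0)$ is a cycle for infinitely many $n>0$. By \eqref{e:H}, we have $H_{\eta^{(n)}}(g)=n\,\ell_g(w)+O(1)$ for each $g$. One of the alternatives of Lemma \ref{l:trace} occurs for infinitely many $n$. Dividing by $n$ shows that $w$ belongs to one of the sets
\[
\mc C_1=\{\nu\mid\ell_{f(g)}(\nu)=\ell_g(\nu)\text{ for all }g\},\qquad
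\mc C_2=\{\nu\mid\ell_{\iota^*f(g)}(\nu)=\ell_g(\nu)\text{ for all }g\}.
\]
These are closed cones in $\Curr$, so they cover it. Each is defined by linear equations. If there were currents $\nu_1\notin\mc C_1$ and $\nu_2\notin\mc C_2$, each cone would meet the segment $[\nu_1,\nu_2]$ in at most one point, and they would not cover it. Hence one of them is all of $\Curr$. By marked length spectrum rigidity, the normalized isometry $f$ is the identity or is induced by $\iota$. The original isometry is therefore induced by an element of $\Mod$.

Finally, a mapping class that fixes $g\in\Neg$ is represented by an isometry of $g$. A generic metric has no nontrivial isometries, so $\Mod$ acts faithfully on $\Neg$.
\end{proof}

\end{document}
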